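\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\wW}{\widetilde W}
\newcommand{\e}{\varepsilon}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\begin{document}

\title[Supports and hyperplane singularities]
{The support theorem for differential operators with hyperplane singularities:\\
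a counterexample and a short proof of a corrected version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finite reflection group on $\R^n$. \'Olafsson and Pasquale stated
that certain $W$-invariant differential operators $D$, degenerating on the
reflecting hyperplanes, satisfy $\conv(\supp Du)=\conv(\supp u)$ whenever the
right-hand side is compact and $W$-invariant. We show that this is false, even
for smooth invariant functions. We prove the equality, directly from Holmgren's
theorem, under either of two additional hypotheses, one on the support and one
on the symbol. The first is necessary, and so is the second for irreducible $W$.
For hypergeometric and Bessel operators with nonnegative multiplicities, acting
on smooth invariant functions, neither hypothesis is needed.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent
By the theorem of Lions and Titchmarsh \cite{Lio}, a nonzero differential
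operator $D$ with constant coefficients satisfies
\begin{equation}\label{eq:main}
\conv(\supp Du)=\conv(\supp u)
\end{equation}
for all compactly supported distributions $u$ on $\R^n$. \'Olafsson and Pasquale
\cite{OP} considered operators with real analytic coefficients which are
invariant under the Coxeter group $W$ of a root system $\Delta$ and have
principal symbol
\begin{equation}\label{eq:symbol}
\sigma(D)(x,\lambda)=p(\lambda)\,P(x,\lambda)\prod_{\alpha\in\Delta}\alpha(x)^{n(\alpha)}.
\end{equation}
Here $p\neq0$ is any homogeneous polynomial, and $P$ is elliptic on an invariant
open convex set $X$. Their main theorem (\cite{OP}, Theorems 2.1 and 2.2)
asserts \eqref{eq:main} whenever $\conv(\supp u)$ is a $W$-invariant compact
subset of $X$.

There can be no proof of this theorem at full strength, because it is false.

\begin{Ex}\label{ex:counter}
Let $X=\R^2$ and $\Delta=\{\pm e_1,\pm e_2\}$, so that $W$ changes the signs of
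the coordinates $x,y$. Put
\[
A_x=x^6\partial_x^2-4x^3\partial_x+6x^2+4,\qquad D=y^6A_x-x^6A_y .
\]
Then $D$ is $W$-invariant, and its principal symbol
$x^6y^6(\lambda_1^2-\lambda_2^2)$ has the form \eqref{eq:symbol} with $P=1$.
Take $h\in C_c^\infty(\R)$ positive on $(-1,1)$ and zero elsewhere, and set
\[
f(x,y)=e^{-1/x^2-1/y^2}\,h(|x|+|y|),
\]
with $f=0$ on the axes. The exponential vanishes to infinite order on the axes,
so $f$ is smooth. It is $W$-invariant, and its support is the square
$|x|+|y|\le1$. Differentiation gives
$A_x(e^{-1/x^2}g)=x^6e^{-1/x^2}\partial_x^2g$. Hence in each open quadrant
\[
Df=x^6y^6e^{-1/x^2-1/y^2}(\partial_x^2-\partial_y^2)\,h(\pm x\pm y)=0 .
\]
By continuity $Df=0$ on $\R^2$.
\end{Ex}

The example also contradicts the injectivity asserted in \cite{OP},
Corollary 2.10. The faulty step in \cite{OP} is the identity
$D(u*\psi)=(Du)*\psi$, which requires constant coefficients. It is used to pass
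from distributions to smooth functions, and again in Lemma 2.5 to round off the
corners of $\conv(\supp f)$. The remaining argument proves \eqref{eq:main} for
smooth $f$ such that $\conv(\supp f)$ is invariant and has $C^1$ boundary.
We know of no earlier correction.\footnote{We quote the arXiv version of
\cite{OP}. The abstract of the journal version announces the same conclusion;
we have not compared the two texts.}

Our replacement is Theorem \ref{thm:main}. Under the hypotheses of \cite{OP},
it gives \eqref{eq:main} in each of the following cases:
\begin{enumerate}
\item $\conv(\supp u)$ is the closed convex hull of those of its extreme points
which lie on no reflecting hyperplane;
\item $u$ is an integrable function and $p$ has no real zero other than $0$.
\end{enumerate}
Case (a) contains the $C^1$ case, now for distributions, and allows corners.
Each case takes one paragraph. The only analytic tool is Holmgren's theorem,
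which \cite{OP} also uses. We need no regularization, no theorem on supports of
convolutions, and no smoothness theorem for parallel bodies.

The two conditions are sharp. If an invariant compact convex set violates (a),
then \eqref{eq:main} fails for some $D$ and some $u$ with this convex hull of
the support. If $W$ is irreducible and an invariant $p$ violates (b), then some
$D$ with this $p$ annihilates a nonzero invariant test function.

The applications in \cite{OP} to symmetric spaces and to the Paley--Wiener
theorem of \cite{OP4} concern hypergeometric operators with nonnegative
multiplicities. For these operators and their Bessel analogues we prove
\eqref{eq:main} for all smooth invariant functions (Theorem \ref{thm:hyper}).
Here we keep the plan of \cite{OP}, which is to enlarge the support by a small
ball, but we carry it out with the wave propagator, which does commute with $D$.

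Several of our ingredients come from earlier work. Applying Holmgren's theorem
on a generic supporting hyperplane is the opening idea of \cite{OP}, Section 2;
see \cite{BS} for an earlier use of Holmgren's theorem on symmetric spaces. The
reflection argument in Corollary \ref{cor:cases} is a form of \cite{OP},
Lemma 2.8. Flat null solutions such as $e^{-1/x^2}$ are a familiar feature of
irregular singularities; see \cite{Man} for partial differential operators. The
two properties of the wave equation which we use are classical, and we give
their sources in Section \ref{section:appl}.

Section \ref{section:setting} fixes the notation. The corrected theorem is
proved in Section \ref{section:support}, and its sharpness in Section
\ref{section:sharp}. Section \ref{section:appl} treats the special operators.

\section{Notation and setting}\label{section:setting}

\subsection{Finite Coxeter groups}
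Let $\fa$ be a Euclidean space of dimension $n\ge1$, identified with its dual,
so that $\lambda(x)=\langle\lambda,x\rangle$. We write $B(x,r)$ for open balls
and $L_\fa$ for the Laplacian. Let $\Delta\subset\fa$ be a reduced root system.
It need not be crystallographic or span $\fa$, and it may be empty. The
reflections $r_\alpha$ in the \emph{walls} $\cH_\alpha=\ker\alpha$ generate a
finite group $W$. Points outside $\cH=\bigcup_\alpha\cH_\alpha$ are
\emph{regular}, and the components of $\fa\setminus\cH$ are the
\emph{chambers}. They are convex, and the closure of a chamber meets each
$W$-orbit exactly once (\cite{Hum}, \S1.12).

\begin{Lemma}\label{lemma:fold}
Let $z$ lie in the chamber $\fc$, and let $y'$ be a point of an orbit $Wy$
nearest to $z$. Then $y'\in\overline\fc$. In particular $y'\in\fc$ if $y$ is
regular.
\end{Lemma}
\begin{proof}
For every root,
$0\le|r_\alpha y'-z|^2-|y'-z|^2=4\alpha(y')\alpha(z)/|\alpha|^2$.
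\end{proof}

\subsection{$X$-elliptic operators}
Fix a nonempty $W$-invariant open convex set $X\subseteq\fa$.

\begin{Def}[\cite{OP}]
A $W$-invariant differential operator $D$ on $\fa$ with real analytic
coefficients is \emph{$X$-elliptic} if \eqref{eq:symbol} holds with integers
$n(\alpha)\ge0$, a homogeneous polynomial $p\ne0$, and a function $P$ which is
real analytic in $x$, is a homogeneous polynomial in $\lambda$, and has no zero
on $X\times(\fa\setminus\{0\})$.
\end{Def}

In Section \ref{section:support} we use only the analyticity of the
coefficients and the fact that
\begin{equation}\label{eq:nonchar}
\sigma(D)(x,\lambda)\ne0\qquad\text{if } x\in X\setminus\cH,\quad
\lambda\neq0,\quad p(\lambda)\ne0 .
\end{equation}

\subsection{Function spaces and convex sets}
Let $\cE'(X)$ be the space of distributions with compact support in $X$, and
$\cE'(X;W)$ the set of those for which $\conv(\supp u)$ is $W$-invariant. A
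superscript $W$ denotes invariant elements.

Recall that the convex hull of a compact set $A\subset\fa$ is compact, that its
extreme points lie in $A$, and that a compact convex set $K$ is the convex hull
of its extreme points. We denote by $K_0$ the closed convex hull of the
\emph{regular} extreme points of $K$.

\section{The support theorem}\label{section:support}

\begin{Thm}[The corrected support theorem]\label{thm:main}
Let $D$ be $X$-elliptic, let $u\in\cE'(X;W)$, and put $K=\conv(\supp u)$.
Assume one of the following:
\begin{enumerate}
\item $K=K_0$;
\item $u\in L^1(\fa)$, and $p(\lambda)\ne0$ for all $\lambda\in\fa\setminus\{0\}$.
\end{enumerate}
Then $\conv(\supp Du)=K$.
\end{Thm}

Case (a) comes from a formula which needs no assumption on $u$. Instead of
moving the support away from the walls, we add its intersection with the walls
to $\supp Du$.

\begin{Thm}\label{thm:formula}
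If $D$ is $X$-elliptic and $u\in\cE'(X)$, then
\[
\conv(\supp u)=\conv\big(\supp Du\cup(\cH\cap\supp u)\big).
\]
In particular, every regular extreme point of $\conv(\supp u)$ lies in
$\supp Du$.
\end{Thm}

We use Holmgren's theorem in the form given in \cite{Hor}, Theorem 5.3.1.

\begin{Thm}[Holmgren]\label{thm:holmgren}
Let $Q$ be a differential operator with real analytic coefficients on an open
set $\Omega\subseteq\R^N$. Let $\varphi\in C^1(\Omega)$ be real valued, and let
$x_0\in\Omega$ satisfy $d\varphi(x_0)\ne0$ and
$\sigma(Q)(x_0,d\varphi(x_0))\ne0$. Then $x_0$ has an open neighborhood
$\Omega'\subseteq\Omega$ on which every $u\in\mathcal D'(\Omega)$ with $Qu=0$
and $\supp u\subseteq\{\varphi\le\varphi(x_0)\}$ vanishes.
\end{Thm}

As a standard consequence, if $Q$ is elliptic, $\Omega$ is connected and
$Qu=0$, then $\supp u$ is empty or all of $\Omega$. Otherwise some ball in
$\Omega\setminus\supp u$ would touch $\supp u$ at a point of $\Omega$, and the
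theorem would apply there.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The set $A=\supp Du\cup(\cH\cap\supp u)$ is a compact subset of $\supp u$.
Suppose that $y\in\supp u\setminus\conv A$. The $\lambda$ with
$\lambda(y)>\sup_A\lambda$ form a nonempty open set, so one of them satisfies
$\lambda\ne0$ and $p(\lambda)\ne0$. Let $x_0$ maximize this $\lambda$ on
$\supp u$. Then $x_0\notin A$, so $x_0$ is regular and $Du=0$ near $x_0$. By
\eqref{eq:nonchar} and Holmgren's theorem with $\varphi=\lambda$, we have $u=0$
near $x_0$. This contradicts $x_0\in\supp u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:formula}, $K_0\subseteq\conv(\supp Du)\subseteq K$. This
settles (a).

For (b) we show that every extreme point $x_0$ of $K$ lies in $\supp Du$.
Suppose instead that $Du=0$ on a ball $B(x_0,3\e)\subseteq X$. Since
$x_0\in\supp u$ and $\cH$ has measure zero, $B(x_0,\e)$ contains a regular
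point $z\in\supp u$. Since $x_0\in\partial K$, it also contains a regular point
$y\notin K$. Lemma \ref{lemma:fold} gives $y'\in Wy$ in the chamber $\fc$ of
$z$ with $|y'-z|<2\e$, and $y'\notin K$ because $K$ is invariant. On the convex
open set $\fc\cap B(x_0,3\e)$ the operator $D$ is elliptic and $Du=0$. But this
set contains both $z\in\supp u$ and $y'\notin\supp u$, which is impossible.
\end{proof}

\begin{Cor}\label{cor:cases}
Let $D$ be $X$-elliptic, $u\in\cE'(X;W)$ and $K=\conv(\supp u)$. Then
\eqref{eq:main} holds if $K$ has nonempty interior and $C^1$ boundary, if $K$ is
a polytope with regular vertices, or if $n=1$ and $K\ne\{0\}$.
\end{Cor}
\begin{proof}
In the last two cases all extreme points are regular. In the first, let
$\lambda$ be a regular unit vector. It attains its maximum on $K$ at an extreme
point $x$. If $\alpha(x)=0$, then $\lambda$ and $r_\alpha\lambda$ are distinct
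outer unit normals to $K$ at $x$, which is impossible. So $x\in K_0$. The
support functions of $K$ and $K_0$ therefore agree on a dense set, and $K=K_0$.
\end{proof}

The exception for $n=1$ is needed, since $(x\frac d{dx}+1)\delta_0=0$.

\section{Sharpness of the hypotheses}\label{section:sharp}
\noindent
We now generalize Example \ref{ex:counter}. Since the roots come in pairs
$\pm\alpha$, the function $\pi(x)=\prod_{\alpha\in\Delta}|\alpha(x)|$ is an
invariant polynomial. Put $E=e^{-1/\pi}$ off $\cH$ and $E=0$ on $\cH$. For an
invariant homogeneous polynomial $p\ne0$ of degree $d$, define
\[
D_p=\pi^{2d}E\circ p(\partial)\circ E^{-1}\qquad\text{on }\fa\setminus\cH .
\]

\begin{Lemma}\label{lemma:flat}
The operator $D_p$ has polynomial coefficients and is $X$-elliptic, with
principal symbol $\pi(x)^{2d}p(\lambda)$. If $g$ agrees on each chamber with
some element of $C^\infty(\fa)$, then $Eg\in C^\infty(\fa)$. If moreover $U$ is
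open and $p(\partial)g=0$ on $U\setminus\cH$, then $D_p(Eg)=0$ on $U$.
\end{Lemma}
\begin{proof}
We have $E\circ\partial_j\circ E^{-1}=\partial_j-(\partial_j\pi)/\pi^2$. By
induction, a product of $d$ such operators has coefficients in
$\pi^{-2d}\R[x]$. Conjugation does not change the principal symbol, and $\pi$,
$E$, $p$ are invariant. This proves the first claim. Off $\cH$, each derivative
of $Eg$ is $O(\pi^{-N}e^{-1/\pi})$ on bounded sets for some $N$, hence
$O(\dist(x,\cH)^2)$. So $Eg$ is smooth. The last claim holds off $\cH$ by the
definition of $D_p$, and on $\cH$ by continuity.
\end{proof}

\subsection{The condition on the support}

\begin{Thm}\label{thm:sharpK}
Let $K\subset X$ be compact, convex and $W$-invariant, with $K\ne K_0$. Then
there are an $X$-elliptic operator $D$ and $u\in\cE'(X)$ such that
\[
\conv(\supp Du)\ne\conv(\supp u)=K .
\]
If $K$ has nonempty interior, they can be chosen with $u$ smooth.
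\end{Thm}
\begin{proof}
Choose an extreme point $x_0$ of $K$ outside $K_0$. As $K\setminus\{x_0\}$ is
convex, it suffices to arrange that $\conv(\supp u)=K$ and $Du=0$ near $x_0$.

Let $(x_j)_{j\geq1}$ be a dense sequence in the set of extreme points of $K$.
Then $u=\sum_j2^{-j}\delta_{x_j}$ and $D=L_\fa\circ\pi$ have these properties,
because $\supp(\pi u)\subseteq K_0$.

Now let $\inte K\ne\emptyset$. Choose a smooth $\psi\ge0$ which is positive
exactly on $\inte K$, and a regular vector $b$ with $x_0+b\in\inte K$. For each
root $\alpha$ with $\alpha(x_0)=0$, write $x=z_\alpha(x)+t_\alpha(x)b$ with
$z_\alpha(x)\in\cH_\alpha$. Put $g_\alpha=\psi\circ z_\alpha$ where
$t_\alpha>0$ and $g_\alpha=0$ elsewhere, and let $g$ be the sum of these
functions. Let $U$ be an open ball about $x_0$ which misses $K_0$ and the walls
not containing $x_0$, and on which $t_\alpha<1$ and $z_\alpha+b\in K$ for all
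these $\alpha$. Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$
near $x_0$, and set
\[
u=\chi Eg+(1-\chi)\psi .
\]
Both terms are smooth and nonnegative. If $x\in U$ and $g_\alpha(x)>0$, then $x$
lies on the segment $[z_\alpha(x),z_\alpha(x)+b]\subseteq K$. Hence
$\supp u\subseteq K$.

Conversely, let $y$ be an extreme point of $K$. If $\chi(y)<1$, then
$y\in\supp u$ because of the second term. If $\chi(y)=1$, then $y\notin K_0$, so
$y$ lies on a wall $\cH_\alpha$, and $\alpha(x_0)=0$. This wall meets
$\inte K$, since it contains the midpoint of an interior point and its
reflection. So $y$ is a limit of points of $\cH_\alpha\cap\inte K$, and hence of
regular points at which $g_\alpha>0$. Again $y\in\supp u$. Thus
$\conv(\supp u)=K$.

Finally, let $p(\lambda)=\prod_{w\in W}\lambda(wb)$. The derivative in the
direction $b$ is a factor of $p(\partial)$, and it annihilates $g$ off $\cH$. By
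Lemma \ref{lemma:flat}, $D_pu=0$ near $x_0$.
\end{proof}

The operator $L_\fa\circ\pi$ also shows that Theorem \ref{thm:main}(b) does not
extend to measures.

\subsection{The condition on the symbol}

\begin{Thm}\label{thm:sharpp}
Suppose that $\Delta\ne\emptyset$ and that $W$ acts irreducibly on $\fa$. Let
$p\ne0$ be an invariant homogeneous polynomial with a zero
$\lambda\in\fa\setminus\{0\}$. Then $D_pf=0$ for some nonzero
$f\in C_c^\infty(X)^W$.
\end{Thm}
\begin{proof}
Every orbit has barycenter $0$, so $0\in X$. Since $W\lambda$ also spans $\fa$,
the invariant function $N(x)=\max_w\langle w\lambda,x\rangle$ is positive for
$x\ne0$. The maximum is attained at a point of $W\lambda$ nearest to $x$. By
Lemma \ref{lemma:fold}, on each chamber $\fc$ we therefore have
$N(x)=\lambda'(x)$, where $\lambda'$ is the unique point of
$W\lambda\cap\overline\fc$. For $h\in C_c^\infty(\R)$ it follows that
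\[
p(\partial)(h\circ N)=p(\lambda')\,h^{(d)}\circ N=0\qquad\text{on }\fc .
\]
Take $h$ with $h(0)\ne0$ and sufficiently small support. By Lemma
\ref{lemma:flat}, $f=E\cdot(h\circ N)$ is as required.
\end{proof}

\section{Applications to special differential operators}\label{section:appl}
\noindent
We adopt the setting of \cite{OP}, Section 3. Let $\Sigma$ be a crystallographic
root system spanning $\fa$, possibly nonreduced, with Weyl group $\wW$, positive
chamber $\fa^+$, positive roots $\Sigma^+$ and simple roots $\Pi$. Let $m$ be a
$\wW$-invariant function on $\Sigma$. For $\Theta\subseteq\Pi$, let $W$ be
generated by the $r_\alpha$ with $\alpha\in\Theta$, and let $X$ be the interior
of $W\overline{\fa^+}$. This is the cone on which all roots of $\Sigma^+$
outside the span of $\Theta$ are positive. From now on, walls, chambers and
regular points refer to $\Sigma$.

Put $s(t)=\sinh t$ in the \emph{hypergeometric case} and $s(t)=t$ in the
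\emph{Bessel case}. Off the walls, set
\[
\mu=\prod_{\alpha\in\Sigma^+}|s(\alpha)|^{m_\alpha},\qquad
L=\mu^{-1}\operatorname{div}\circ\,\mu\nabla
=L_\fa+\sum_{\alpha\in\Sigma^+}m_\alpha\frac{s'(\alpha)}{s(\alpha)}\,\partial_\alpha .
\]

\subsection{Laplace and Schr\"odinger operators}
After multiplication by $\prod_{\alpha\in\Sigma^+}s(\alpha)^2$, both $L$ and
$-\frac12L_\fa+\sum_{\alpha\in\Sigma^+}m_\alpha s(\alpha)^{-2}$ are $X$-elliptic
with $p(\lambda)=|\lambda|^2$. For the resulting operators, Theorem
\ref{thm:main}(b) gives \eqref{eq:main} for every complex $m$ and every
integrable $u\in\cE'(X;W)$. This includes the Calogero model.

\subsection{Hypergeometric and Bessel operators}
Assume that $m\ge0$. Let $\D$ be the algebra of hypergeometric, respectively
Bessel, differential operators. These are the operators by which
$\wW$-invariant polynomials in the Cherednik, respectively Dunkl, operators act
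on $\wW$-invariant functions. We use two standard facts; see \cite{Opd,Sch} for
the hypergeometric case and \cite{Hec,dJ} for the Bessel case.
\begin{itemize}
\item[(F1)] The algebra $\D$ is commutative and contains $L$. Its elements act
continuously on $C^\infty(\fa)^{\wW}$. Off the walls they have real analytic
coefficients and principal symbols independent of $x$.
\item[(F2)] (Inversion formula.) There are $c\ge0$ and functions
$\phi_\xi\in C^\infty(\fa)^{\wW}$, depending continuously on $\xi\in\fa$, with
$L\phi_\xi=-(|\xi|^2+c)\phi_\xi$. Each $x$-derivative of $\phi_\xi(x)$ grows at
most polynomially in $\xi$, locally uniformly in $x$. Every
$F\in C_c^\infty(\fa)^{\wW}$ equals $\int a(\xi)\phi_\xi\,d\xi$ for a rapidly
decreasing function $a$.
\end{itemize}

\begin{Thm}\label{thm:hyper}
Let $m\ge0$ and $0\ne D\in\D$. Then $\conv(\supp Df)=\conv(\supp f)$ for all
$f\in C_c^\infty(X)^W$.
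\end{Thm}

For $m\geq0$ this restores Theorem 3.3 and the last assertion of Theorem 3.4 in
\cite{OP}. When $\Theta=\Pi$, it can also be deduced from the Paley--Wiener
theorems for invariant convex sets; see \cite{AAS}.

The proof uses smooth solutions $v(t,x)$ on $\R\times\fa$, $\wW$-invariant in
$x$, of
\begin{equation}\label{eq:wave}
\partial_t^2v=Lv,\qquad v(0,\cdot)=F,\qquad\partial_tv(0,\cdot)=0 .
\end{equation}
For $F\in C_c^\infty(\fa)^{\wW}$, (F2) provides the solution
$v=\int a(\xi)\cos\big(t\sqrt{|\xi|^2+c}\,\big)\phi_\xi\,d\xi$.

The next lemma says that waves travel with speed exactly one. Part (a) is the
usual energy argument; compare \cite{Ros}, Theorem 4.4, for the Bessel case.
Part (b) is an instance of John's global form of Holmgren's theorem \cite{John},
and our proof adapts the usual family of surfaces (see \cite{KMO}, Appendix A).

\begin{Lemma}\label{lemma:wave}
Let $v$ be a smooth invariant solution of \eqref{eq:wave}, let $z$ be regular,
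and let $r>0$.
\begin{enumerate}
\item If $F$ vanishes identically on $B(z,r)$, then $v(t,z)=0$ for $|t|<r$.
\item Otherwise $(t,z)\in\supp v$ for some $t$ with $|t|<r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $e=\mu(|\partial_tv|^2+|\nabla v|^2)$. In each chamber
$\partial_te=2\operatorname{Re}\operatorname{div}(\mu\,\partial_t\bar v\,\nabla v)$.
The vector field in this formula is continuous on $\fa$ because $m\ge0$, and
tangent to the walls because $v$ is invariant. Applying the divergence theorem
in each chamber, we obtain for $0\le t<r$
\[
\frac d{dt}\int_{B(z,r-t)}e
=\int_{\partial B(z,r-t)}\big(2\mu\operatorname{Re}(\partial_t\bar v\,\partial_\nu v)-e\big)\le0 ,
\]
where $\nu$ is the outer normal. The integral of $e$ vanishes at $t=0$. So
$\partial_tv$, and hence $v$, vanishes for $|x-z|<r-t$. Negative times are
treated in the same way.

(b) There is a regular $y\in B(z,r)$ with $F(y)\ne0$. By Lemma \ref{lemma:fold}
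we may take $y$ in the chamber $\fc$ of $z$. Put
\[
\Phi(t,x)=\sqrt{t^2+\eta^2}+|x-z|+M\dist(x,[y,z])^2,
\]
where $0<\eta<r-|y-z|$, and $M$ is so large that $\Phi(t,x)<r$ forces
$x\in\fc$. Let $(t_1,x_1)$ minimize $\Phi$ on $\supp v$. Then
$\Phi(t_1,x_1)\le\Phi(0,y)<r$, so $|t_1|<r$ and $x_1\in\fc$.

Suppose that $x_1\ne z$. Then $\Phi$ is $C^1$ near $(t_1,x_1)$. Its last term is
convex and minimal at $z$, hence nondecreasing along rays from $z$. Thus
$|\nabla_x\Phi|\ge1>|\partial_t\Phi|$, and $d\Phi$ is noncharacteristic for
$\partial_t^2-L$. Holmgren's theorem with $\varphi=-\Phi$ now contradicts
$(t_1,x_1)\in\supp v$. Hence $x_1=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Let $p(\lambda)$ be the principal symbol of $D$. Since $wX\cap X=\emptyset$ for
$w\in\wW\setminus W$, there is $F\in C_c^\infty(\fa)^{\wW}$ equal to $f$ on $X$.
Let $v$ solve \eqref{eq:wave}. By (F1), $Dv$ is a smooth invariant solution with
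$DF$ in place of $F$.

Suppose that $\supp f\not\subseteq\conv(\supp Df)$. As in the proof of Theorem
\ref{thm:formula}, there is a regular unit vector $\lambda$ with
$p(\lambda)\ne0$ whose maximum on $\supp f$ is attained at a point
$x_0\notin\supp Df$. This point may lie on a wall. Choose $\e>0$ such that
$B(x_0,3\e)\subseteq X\setminus\supp Df$ and $x_1=x_0+\e\lambda$ is regular. Let
$\Omega$ be the set of regular points of $B(x_1,\e)$.

Let $x\in\Omega$ and $|t|<\e$. Since $DF=0$ on $B(x,\e)$, Lemma
\ref{lemma:wave}(a) gives $Dv(t,x)=0$. If in addition
$\lambda(x)>\lambda(x_1)$, then $\lambda>\lambda(x_0)$ on $B(x,\e)$. In that
case $F=0$ on this ball, and so $v(t,x)=0$. Holmgren's theorem for $D$ at $x_1$,
with $\varphi=\lambda$, yields an open neighborhood $\Omega'\subseteq\Omega$ of
$x_1$ such that $v=0$ on $(-\e,\e)\times\Omega'$. But $\Omega'$ contains a point
$z$ with $|z-x_0|<\e$, and $x_0\in\supp F$. This contradicts Lemma
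\ref{lemma:wave}(b).
\end{proof}

\begin{Rem}
The assertions about distributions in \cite{OP}, Theorems 3.2 and 3.4, are
false. For $n\ge2$, $\Theta=\Pi$ and $m=0$, the operator
$\prod_{\alpha\in\Sigma^+}s(\alpha)^2\cdot L_\fa$ annihilates $\delta_0$,
because its coefficient vanishes to order at least four at $0$. The other
assertions about smooth functions in \cite{OP}, Section 3, involve non-invariant
functions, general complex multiplicities or shift operators. We obtain them
when Theorem \ref{thm:main} applies, and do not decide them otherwise.
\end{Rem}

\end{document}
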